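\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
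\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\lw}{\mathrm{lw}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\git}{/\!\!/}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}

\begin{document}

\title[A short proof of HMS for the universal centralizers]{A short proof of homological mirror symmetry for the universal centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin proved that the partially wrapped Fukaya category of the universal centralizer of a complex reductive group is the category of coherent sheaves on $T^\vee\git W$, replaced by an equivariant version when the center is disconnected. We give a short proof. For an adjoint group, fiberwise inversion shows that the Floer algebra of the Kostant section is commutative, and the action filtration shows that it is a polynomial ring. The only holomorphic triangles that have to be counted are constant.
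\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
Let $G$ be a connected complex reductive group, with maximal torus $T$, Weyl group $W$ and center $\cZ(G)$. The centralizers of the regular elements of $\fg$ fit together into a commutative group scheme
\[
\chi:J_G\longrightarrow\fc=\ft\git W,
\]
the \emph{universal centralizer}. Its total space is holomorphic symplectic, and $\chi$ is the Toda system of \cite{Kos3}. Each $z\in\cZ(G)$ gives a Lagrangian section $\Sigma_z$, called a \emph{Kostant section}.

When $G=T$ we have $J_G=T^*T$, whose wrapped Fukaya category is $\Coh(T^\vee)$. Jin \cite{Jin} found the nonabelian form of this fact. The space $J_G$ is the interior of a Liouville sector in the sense of \cite{GPS1}, and the wrapped Fukaya category $\cW(J_G)$ of that sector is described by the next two theorems. Throughout, coefficients are in $\bC$, Fukaya categories are enlarged to twisted complexes, and $\Coh$ is the bounded dg derived category.

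\begin{thm}[Jin]\label{thm:adjoint}
If $G$ is adjoint, then $\cW(J_G)\simeq\Coh(T^\vee\git W)$.
\end{thm}

For general $G$, put $\Gamma=\cZ(G^\der)$ and $T_\flat=T/\Gamma$. The character group $\Gamma^*$ is the kernel of $T_\flat^\vee\to T^\vee$, and it acts on $T_\flat^\vee\git W$ by translation.

\begin{thm}[Jin]\label{thm:general}
For every $G$ there is an equivalence
\[
\cW(J_G)\simeq\Coh(T_\flat^\vee\git W)^{\Gamma^*}.
\]
It takes the Kostant sections $\Sigma_z$, $z\in\Gamma$, to the twists of the structure sheaf by the characters of $\Gamma^*$. If $\cZ(G)$ is connected, the right side is $\Coh(T^\vee\git W)$.
\end{thm}

Our purpose is to give a short proof of these theorems. We use no result of \cite{Jin}; in particular we construct the sector and prove generation here. The inputs are classical Lie theory and the general theory of Liouville sectors in \cite{GPS1,GPS2}.

\subsection{The example of $PGL_2$ and the idea of the proof}
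For $G=PGL_2$, the base $\fc$ is the line $\ft/\{\pm1\}$. Wrapping the Kostant section by a suitable convex function on the base creates chords $x_0,x_1,\dots$ of degree zero, where $x_k$ winds $k$ times around a fiber. Put $u=x_1$, and let $p\in\fc$ be the point below it. If we multiply the Hamiltonian by $k$, we find a chord over the same point $p$ which winds $k$ times. This chord occurs in $u^k$, as the contribution of a constant triangle, and an action estimate then shows that the powers of $u$ are linearly independent. But $1,u,\dots,u^k$ lie in a space of dimension at most $k+1$. So the Floer algebra is $\bC[u]$. The Floer algebra is graded by $\pi_1(PGL_2)=\bZ/2$ with $u$ odd, and passing to the double cover $J_{SL_2}$ gives the $\bZ/2$-graded modules over $\bC[u]$.

For an adjoint group of rank $n$, the variety $T^\vee\git W$ is an affine space. It is therefore enough to recognize the Floer algebra $A$ of the Kostant section as a polynomial ring with the correct $\pi_1(G)$-grading. We never have to find $T^\vee$, or the action of $W$ on it, in the Fukaya category. There are three steps.
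\begin{enumerate}
\item Convex Hamiltonians have at most one chord for each dominant coweight. This bounds the size of $A$ from above.
\item The $n$ fundamental coweights are realized by chords over a single point of $\fc$. Constant triangles show that the ordered monomials in these chords are independent. By (1), they form a basis.
\item Inversion in the group scheme is anti-symplectic and fixes every chord. It induces an anti-automorphism of $A$ which is the identity, so $A$ is commutative.
\end{enumerate}

\subsection{Related works and further questions}
Jin's proof compares $J_G$ with an open subsector $T^*T$. It studies the fibers of $\chi$ asymptotically in that subsector, computes Floer groups of conormal bundles of compact tori, and obtains a $W$-invariant map $T^\vee\to\mathrm{Spec}\,A$, to which the Pittie--Steinberg theorem is applied. Steps (2) and (3) replace all of this. We also avoid the Bruhat and handle decompositions of $J_G$.

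Several ideas do come from \cite{Jin}: building the boundary of the sector from matrix coefficients, the statement of Lemma \ref{lem:eigen} and the properness assertion in Lemma \ref{lem:infinity}, wrapping by functions on $\fc$ so that chords are indexed by dominant coweights, and reaching reductive groups through a finite cover. The generation argument is that of \cite[\S1.5]{GPS2}.

Step (3) is Gelfand's trick for spherical Hecke algebras. Fiberwise inversion in Lagrangian fibrations is studied in \cite{CMS}. Anti-symplectic involutions have been used before to prove commutativity in Floer theory, in \cite{She} and in work of Bai and Haney described in \cite[\S1.1]{Kru}. Pascaleff \cite{Pas} derives commutativity from a symplectic groupoid structure, assuming a suitable theory of Lagrangian correspondences; we need only the inversion map. Step (2) is in the spirit of the low energy products of \cite{GP}, and of the proof by leading terms that $\bC[T^\vee]^W$ is a polynomial ring \cite[VI, \S3.4]{Bou}.

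Our equivalence depends on a choice of polynomial generators. Jin proves in addition that the sector is Weinstein, and that the equivalences can be chosen compatibly with Levi subgroups. These supplements are not part of Theorems \ref{thm:adjoint} and \ref{thm:general}, and we do not reprove them. The second is used in \cite{JY}, and it would be interesting to obtain it by the present method.

\subsection{Organization}
Section \ref{sec:def} recalls $J_G$ and describes its chords. Section \ref{sec:sector} constructs the sector and proves generation. Section \ref{sec:ham} sets up the Floer complexes and the Hamiltonians. Section \ref{sec:adjoint} deduces Theorem \ref{thm:adjoint} from three propositions, which are proved in Section \ref{sec:proofs}. Section \ref{sec:reductive} treats reductive groups.

\section{Definitions of $J_G$ and its chords}\label{sec:def}

\subsection{Two descriptions of $J_G$}
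Fix a Borel subgroup $TN$ with Lie algebra $\fb$, and simple roots $\alpha_1,\dots,\alpha_n$. Fix a principal triple $(e,2\rho^\vee,f)$, where $f=\sum f_j$ and $f_j\in\fg_{-\alpha_j}$. Put $\Lambda=X_*(T)$ and $\ft_\bR=\Lambda\otimes\bR$. We identify $\fg^*$ with $\fg$ by an invariant form $\lng\,,\rng$ which is positive definite on $\ft_\bR$.

Let $\cS=f+\ker\ad_e$. By Kostant \cite{Kos1,Kos2}, the maps $\cS\to\fc$ and $\Ad:N\times\cS\to f+\fb$ are isomorphisms, and the gradients of invariant functions at a regular element $\xi$ identify the cotangent space of $\fc$ with the centralizer of $\xi$ in $\fg$. Define
\[
J=J_G=\{(g,\xi)\in G\times\cS:\Ad_g\xi=\xi\}\subset G\times\fg=T^*G .
\]
The inclusion identifies $J$ with the Hamiltonian reduction
\begin{equation}\label{eq:reduction}
\{(g,\xi):\xi,\ \Ad_g\xi\in f+\fb\}/(N\times N);
\end{equation}
see \cite[\S2]{Gin}. We use the real symplectic form $\omega=d\re\lng\xi,g^{-1}dg\rng$ and the convention $\omega(X_H,\cdot)=-dH$. The Liouville vector field $Z$ generates the flow
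\[
(g,\xi)\longmapsto\bigl(\Ad_{\exp t\rho^\vee}\,g,\ e^t\Ad_{\exp t\rho^\vee}\,\xi\bigr),
\]
which covers the dilations of $\ft$. Put $\vartheta=\omega(Z,\cdot)$. A function $H$ has \emph{weight} $k$ if $ZH=kH$. The Kostant sections are $\Sigma_z=\{g=z\}$, and we write $\Sigma=\Sigma_1$.

The \emph{inversion} $\sigma(g,\xi)=(g^{-1},\xi)$ commutes with the Liouville flow and reverses $\omega$. So $\sigma^*\vartheta=-\vartheta$. In particular, the sign chosen for $\omega$ is immaterial.

We regard smooth real functions $H$ on $\fc$ as functions on $J$, and as invariant functions on $\fg$ and $\ft$. The Hamiltonian flow of $H$ is
\[
(g,\xi)\longmapsto\bigl(g\exp(t\nabla H(\xi)),\ \xi\bigr),
\]
where the gradient is taken with respect to $\re\lng\,,\rng$. Let $L_H$ be the image of $\Sigma$ at time one. It is a Lagrangian section of $\chi$, on which $\vartheta$ has the primitive $ZH-H$. The flow of $K$ takes $L_H$ to $L_{H+K}$, and $\sigma L_H=L_{-H}$.

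\subsection{Chords and their labels}
Write $s\in\ft$ as $x+y/(2\pi\ii)$ with $x,y\in\ft_\bR$, and abbreviate this to $s=(x,y)$. For $\lambda\in\Lambda$ put
\[
l_\lambda(s)=\re\lng2\pi\ii\,\lambda,s\rng=\lng\lambda,y\rng .
\]
The stabilizer $W_s$ is generated by reflections, and near the image $[s]$ of $s$ the space $\fc$ coincides with $\ft/W_s$. So if $W_s$ fixes $\lambda$, then $l_\lambda$ defines a smooth function near $[s]$.

\begin{lemma}\label{lem:chords}
The sections $L_H$ and $\Sigma$ meet over $[s]$ if and only if $[s]$ is a critical point of $H-l_\lambda$ for some $\lambda\in\Lambda$ fixed by $W_s$. In that case $s$ determines $\lambda$, and $L_H=L_{H-l_\lambda}$ near $[s]$.
\end{lemma}

\begin{proof}
Let $\fl$ be the centralizer of $s$, and let $\xi\in\fl$ be a regular element with semisimple part $s$. The centralizer of $\xi$ is the sum of the center of $\fl$ and a space of nilpotent elements. The kernel of $\exp$ on it is therefore $2\pi\ii\,\Lambda^{W_s}$.

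The invariant function defined by the germ $l_\lambda$ restricts on $\fl$, near $\xi$, to $\re\lng2\pi\ii\,\lambda,\cdot\rng$. Its gradient commutes with $\xi$, so it lies in $\fl$ and equals $2\pi\ii\,\lambda$. Since gradients identify covectors on $\fc$ with elements of the centralizer, the first two assertions follow. The last follows because $\exp\nabla l_\lambda=1$ near $[s]$.
\end{proof}

We call such a point $[s]$ a \emph{chord} of $H$, and $\lambda$ its \emph{label}. Changing $s$ to $ws$ changes $\lambda$ to $w\lambda$. The intersection is transverse exactly when the critical point is nondegenerate. The \emph{action} of the chord is
\begin{equation}\label{eq:action}
(ZH-H)(s)=l_\lambda(s)-H(s).
\end{equation}
The Hamiltonian trajectory projects to a loop in $G$, whose class in $\pi_1(G)$ is the class $[\lambda]$ of $\lambda$ modulo coroots.

The map $\exp:T^*\fc\to J$ is a local diffeomorphism. Hence, over a compact set, the chords of a $C^1$-small perturbation of $H$ lie near chords of $H$ and carry the same labels.

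\section{Liouville sector structures on $J_G$}\label{sec:sector}

Until Section \ref{ss:generation}, $G$ is adjoint and nontrivial. Let $\varpi_1,\dots,\varpi_n$ be the fundamental coweights, which form a basis of $\Lambda$.

\subsection{Two elementary tools}
Every $z\in\ft_\bR$ equals $\sum_k\lng\varpi_k,z\rng\alpha_k$, and distinct simple roots pair nonpositively. Therefore
\begin{equation}\label{eq:roots}
\lng\varpi_k,z\rng\ge0\text{ for all }k\quad\Longrightarrow\quad\lng\alpha_j,z\rng\le\lng\alpha_j,\alpha_j\rng\lng\varpi_j,z\rng .
\end{equation}

The second tool is a regularized maximum. Fix $0<\eta<1$, and let $t_1,\dots,t_m$ be independent random variables of mean one, with a common smooth density supported in $[1-\eta,1+\eta]$. For $a\in\bR^m$ with $\max a>0$, put
\[
M_\eta(a)=\mathbb{E}\max_j(t_ja_j).
\]
This function is symmetric, convex, nondecreasing and homogeneous of degree one, and $\max a\le M_\eta(a)\le(1+\eta)\max a$. It is locally independent of each $a_j$ that is smaller than $\frac{1-\eta}{1+\eta}\max a$. If only one coordinate remains, $M_\eta$ equals that coordinate. The remaining coordinates are positive, so the substitution $t_j\mapsto t_j/a_j$ shows that $M_\eta$ is smooth.

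\subsection{Matrix coefficients at infinity}
Choose $d>0$ so that each $\mu_j=d\,\varpi_j/\lng\varpi_j,\rho^\vee\rng$ is a weight of $G$. Let $V_j$ be the irreducible representation of highest weight $\mu_j$, with a Hermitian metric invariant under a maximal compact subgroup adapted to $T$. Let $v_j\in V_j$ be a unit highest weight vector, and let $\lw(v)$ be the coefficient of a unit lowest weight vector in $v$. Put
\[
b_j(g)=\lw(gv_j),\qquad q_j=\frac1{2d}\log|b_j|\in[-\infty,\infty).
\]
These functions on $G$ are $N\times N$-invariant, and on $J$ we have $Zq_j=-1$. Duality of representations shows that $\sigma$ permutes the $q_j$.

\begin{lemma}\label{lem:eigen}
If $v\in Gv_j$ is an eigenvector of some $\xi\in f+\fb$, then $\lw(v)\neq0$.
\end{lemma}

\begin{proof}
By the Bruhat decomposition, $v=uv'$ with $u\in N$ and $v'$ a weight vector. Then $v'$ is an eigenvector of $\Ad_u^{-1}\xi\in f+\fb$. Comparing weights gives $f_kv'=0$ for all $k$. So $v'$ is a lowest weight vector, and $\lw(v)=\lw(v')\ne0$.
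\end{proof}

\begin{lemma}\label{lem:infinity}
Suppose that $(g_m,\xi_m)$ leaves every compact subset of $J$, while $\xi_m\to\xi$. Then $\max_iq_i(g_m)\to\infty$. If moreover $q_j(g_m)\ge\max_iq_i(g_m)-O(1)$, then every limit point of the lines $\bC g_mv_j$ is an eigenline of $\xi$.
\end{lemma}

\begin{proof}
Take Iwasawa decompositions $g_m=k_m\exp(y_m)n_m$. Since $g_m$ fixes $\xi_m$,
\begin{equation}\label{eq:iwasawa}
\Ad_{k_m}^{-1}\xi_m=\Ad_{\exp(y_m)n_m}\xi_m\in\sum_ie^{-\lng\alpha_i,y_m\rng}f_i+\fb .
\end{equation}
The left side is bounded, so the numbers $\lng\alpha_i,y_m\rng$ are bounded below. If $y_m$ were bounded along a subsequence, so would be $\Ad_{n_m}\xi_m$, and then $n_m$, because $N\times\cS\cong f+\fb$. This is excluded. Hence
\[
c_m:=\max_i\lng\mu_i,y_m\rng/d\longrightarrow\infty .
\]
For every $i$ we have
\begin{equation}\label{eq:qi}
2d\,q_i(g_m)=\lng\mu_i,y_m\rng+\log|\lw(k_mv_i)|\le\lng\mu_i,y_m\rng .
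\end{equation}

Suppose that $\lng\mu_j,y_m\rng/d\ge c_m-O(1)$ along a subsequence. Applying \eqref{eq:roots} to $z=c_m\rho^\vee-y_m$ gives $\lng\alpha_j,y_m\rng\to\infty$. As $f_iv_j=0$ for $i\ne j$, equation \eqref{eq:iwasawa} shows that every limit point of $k_mv_j$ is an eigenvector of $\xi$. By Lemma \ref{lem:eigen} the logarithm in \eqref{eq:qi} is then bounded for $i=j$, so $2q_j(g_m)=c_m+O(1)$.

Taking for $j$ an index which attains $c_m$, we get $2\max_iq_i(g_m)=c_m+O(1)$. This proves the first assertion. By \eqref{eq:qi}, an index $j$ as in the second assertion satisfies the supposition of the previous paragraph, and $\bC g_mv_j=\bC k_mv_j$.
\end{proof}

\subsection{A partial compactification}
Let $J^\circ\subset J$ be the open set where some $b_j$ is nonzero. We give $\bC$ its radial Liouville form.

\begin{prop}\label{prop:sector}
There are a Liouville manifold $\fF$ and an identification $J^\circ\cong\fF\times\bC_{\re<0}$ of Liouville forms such that
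\[
\widehat J=J\cup_{J^\circ}(\fF\times\bC),\qquad\overline J=J\cup_{J^\circ}(\fF\times\bC_{\re\le0})
\]
are a Liouville manifold and a Liouville sector. The involution $\sigma$ extends to both. A point of $J$ has bounded forward orbit in $\widehat J$ if and only if it lies in $\chi^{-1}(0)$.
\end{prop}

\begin{proof}
Let $\varrho$ be a function of weight one on $\fc$ which is smooth and positive away from $0$. For a large constant $R$, to be chosen below, define a smooth $\sigma$-invariant function on $J^\circ$ by
\[
\Phi=R\log M_{1/2}\bigl(e^{q_1/R},\dots,e^{q_n/R}\bigr).
\]
Its derivatives $\Phi_j=\partial\Phi/\partial q_j$ are nonnegative and have sum one, so $Z\Phi=-1$. It is locally independent of those $q_j$ which are smaller than $\max q-R\log3$. Its second derivatives $\Phi_{ij}$ are $O(1/R)$. Set $\Phi=-\infty$ outside $J^\circ$. By Lemma \ref{lem:infinity}, $\varrho$ is proper on each set $\{\Phi\le c\}$.

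\emph{Step 1. A slice for the flow of $\Phi$.}
In the description \eqref{eq:reduction}, the flow of $\Phi$ is $(g,\xi)\mapsto(g,\xi-t\nabla\Phi(g))$, so it is complete. Put
\[
Q=\tfrac12\re\lng\xi,\xi\rng,\qquad I=X_\Phi Q,\qquad\kappa=X_\Phi I=\re\lng\nabla\Phi,\nabla\Phi\rng .
\]
At a point $u'\dot w_0au$ of the open Bruhat cell, with $u,u'\in N$ and $a\in T$, we have $\nabla q_j=\Ad_u^{-1}\mu_j/2d$. By continuity,
\[
\kappa=\Bigl|\sum_j\Phi_j\,\mu_j/2d\Bigr|^2
\]
everywhere. The $\mu_j$ are linearly independent, so $\kappa\ge\kappa_0>0$ with $\kappa_0$ independent of $R$. The function $\kappa$ has weight zero and is constant along $X_\Phi$, and $I$ has weight one.

Put $\tau=e^{-\Phi}$ and $t=-I/(\kappa\tau)$. Then $Z\tau=\tau$, $Zt=0$ and $X_\tau t=1$. Let $\fF=\{\Phi=0,\ I=0\}$ and $\vartheta_\fF=\vartheta|_\fF$. The flows of $X_\tau$ and $Z$ give an identification
\begin{equation}\label{eq:split}
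(J^\circ,\vartheta)\cong\bigl(\fF\times\bR_t\times\bR_{\tau>0},\ \tau(\vartheta_\fF+dt)\bigr).
\end{equation}
In particular $d\vartheta_\fF$ is symplectic.

\emph{Step 2. $\fF$ is a Liouville manifold.}
The vector field $Z_\fF=Z-X_I/\kappa$ is tangent to $\fF$, and is its Liouville field. Since $I=-X_Q\Phi$, we have $Z_\fF\varrho=\varrho-\kappa^{-1}X_\varrho X_Q\Phi$, where
\begin{equation}\label{eq:error}
X_\varrho X_Q\Phi=\sum_{i,j}\Phi_{ij}\,(X_\varrho q_i)(X_Qq_j)+\sum_j\Phi_j\,X_\varrho X_Qq_j .
\end{equation}
We estimate this on $\{\varrho=1\}$ as $\Phi\to\infty$. The flows of $\varrho$ and $Q$ multiply $g$ by the exponentials of $\zeta=\nabla\varrho(\xi)$ and of $\xi$, which commute with $g$. So, with $v=gv_j$,
\begin{gather*}
X_\varrho\log b_j=\frac{\lw(\zeta v)}{\lw(v)},\qquad X_Q\log b_j=\frac{\lw(\xi v)}{\lw(v)},\\
X_\varrho X_Q\log b_j=\frac{\lw(\zeta\xi v)}{\lw(v)}-\frac{\lw(\zeta v)\,\lw(\xi v)}{\lw(v)^2}.
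\end{gather*}
Consider the compact set of pairs $(\xi,\bC v)$ such that $\varrho(\xi)=1$ and $v\in Gv_j$ is an eigenvector of $\xi$. By Lemma \ref{lem:eigen}, the three expressions are continuous near this set. On it, the first two are bounded independently of $R$ and the third vanishes. By Lemma \ref{lem:infinity}, for the indices $j$ which contribute to \eqref{eq:error}, the pair $(\xi,\bC gv_j)$ approaches this set as $\Phi\to\infty$. Hence the upper limit of $|X_\varrho X_Q\Phi|$ is $O(1/R)$. Choose $R$ so that it is less than $\kappa_0/2$.

The function $X_\varrho X_Q\Phi$ has weight one, and a point of $\fF$ with $\varrho=e^c$ lies on the $Z$-orbit of a point with $\varrho=1$ and $\Phi=c$. Therefore $\varrho/2\le Z_\fF\varrho\le3\varrho/2$ on $\fF$ where $\varrho$ is large. Since $\varrho$ is proper on $\fF$, this proves Step 2.

\emph{Step 3. Gluing.}
The flow of $Z_\fF$ for time $\log\tau$ changes the form in \eqref{eq:split} into $\vartheta_\fF+\tau\,dt$. The coordinate $z=-\sqrt\tau\,(1+2\ii\,t)$ then identifies $J^\circ$ with $\fF\times\bC_{\re<0}$. The involution $\sigma$ preserves $\tau$ and $\fF$ and reverses $t$, so it extends by $z\mapsto\bar z$.

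Let $\phi>0$ be a proper function on $\fF\times\bC$, of weight one outside a compact set. Both $\phi$ and $\varrho$ are proper on $\{1\le\tau\le2\}$. So there is an unbounded function $\gamma$ with $\gamma'>0$ such that $\gamma(\phi)\le\varrho$ there, outside a compact set. Let $\beta$ be a nondecreasing function of $\tau$, equal to $0$ for $\tau\le1$ and to $1$ for $\tau\ge2$, and extend it to $\widehat J$ by these constants. Then $\beta\varrho+(1-\beta)\gamma(\phi)$ is proper on $\widehat J$, and outside a compact set its derivative along $Z$ is positive. As $Z$ is complete, $\widehat J$ is a Liouville manifold. The function $\operatorname{Im}z$ is strictly monotone along the characteristics of $\partial\overline J$ and has weight $\frac12$, so $\overline J$ is a sector \cite[Definition 2.4]{GPS1}.

Finally, every forward orbit in $J$ eventually stays in $\{\Phi\le0\}$, where $\varrho$ is proper. So the orbit is bounded exactly when $\varrho=0$ on it.
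\end{proof}

\begin{remark}\label{rem:independence}
The sectors of \cite[\S3.2]{Jin} are also obtained by attaching a boundary to $(J,\vartheta)$, with a collar that is the product of a Liouville manifold and $\bC_{\re\le0}$. All such sectors have the same wrapped category. Indeed, pushing the boundary inward gives an exhausting sequence of subsectors contained in $J$, whose inclusions into the sector induce equivalences \cite[\S3]{GPS1}. Each of them lies in the forward orbit of a compact subset of $J$. Conversely, every such orbit lies in one of them, because the Liouville flow moves away from the boundary in the collar. The sequences belonging to two compactifications therefore interlace, and give the same colimit of categories.
\end{remark}

\subsection{Generation by the Kostant sections}\label{ss:generation}
Now let $G$ be reductive. Put $D=G/G^\der$ and $G_\flat=G/\Gamma=G_\ad\times D$. Then
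\begin{equation}\label{eq:cover}
J_G\longrightarrow J_{G_\flat}=J_{G_\ad}\times T^*D
\end{equation}
is a Galois cover with group $\Gamma$, pulled back from $G\to G_\flat$. Compactify $D$ to $\overline D=(S^1\times[0,1])^{\dim D}$. As in \cite[\S7.1]{Jin}, the category $\cW(J_G)$ is that of the corresponding cover of the product sector $\overline J_{G_\ad}\times T^*\overline D$. Remark \ref{rem:independence} applies equally to these products and covers.

We recall three general results from \cite{GPS2}.
\begin{itemize}
\item A sector has the same category as its completion, stopped at the core of its symplectic boundary. The \emph{relative core} of a stopped manifold consists of the points whose forward orbit is bounded or converges to the stop. A product of sectors corresponds to the product of the completions, whose relative core is the product of the relative cores \cite[\S1.1, \S6.1]{GPS2}.
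\item For sectors, and for stopped Liouville manifolds, the product of Lagrangians (made cylindrical) gives a fully faithful K\"unneth functor $\cW(X)\otimes\cW(Y)\to\cW(X\times Y)$ \cite[Theorem 1.5]{GPS2}.
\item If $L^w$ is obtained from $L$ by a positive isotopy which crosses the stop once, transversally, at a point near which the stop is a Legendrian submanifold, then the cone of $L^w\to L$ is the linking disk at that point \cite[Theorem 1.10]{GPS2}.
\end{itemize}
The comparison in the first item is made by deformations, which lift to finite covers. So $\cW(J_G)$ is the category of a stopped manifold $(\widehat J_G,\ff)$. For adjoint $G$ the stop is $\mathrm{core}(\fF)\times\{+\infty\}$, and the cone over it lies outside $J_G$. By Proposition \ref{prop:sector}, for every $G$ the relative core $\fk$ satisfies
\[
\fk\cap J_G=\chi^{-1}(0).
\]

\begin{prop}\label{prop:generation}
The sections $\Sigma_z$, $z\in\Gamma$, generate $\cW(J_G)$.
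\end{prop}

\begin{proof}
We follow \cite[\S1.5]{GPS2}, noting that the part of $\fk$ outside $J_G$ plays no role. The K\"unneth functor $L\mapsto L\times\ii\,\bR$ embeds $\cW(J_G)$ fully faithfully in the category of $\widehat J_G\times\bC$, stopped at the boundary at infinity of $\fk\times\bR$.

Let $L\subset J_G$ be an object. Then $L\cap\fk=L\cap\chi^{-1}(0)$ is compact, and $\chi^{-1}(0)$ is a smooth Lagrangian. After a compactly supported perturbation of $L$, the intersection is finite and transverse. Move one end of $\ii\,\bR$ positively across $+\infty$. This turns the line, and hence its product with $L$, into a zero object. After a generic perturbation of the isotopy, the product crosses the stop transversally, once for each point of $L\cap\chi^{-1}(0)$, along the smooth Legendrian $\chi^{-1}(0)\times\{+\infty\}$. So $L\times\ii\,\bR$ is an iterated extension of shifted linking disks. Up to shift, each disk depends only on a component of $\chi^{-1}(0)$.

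The fiber $\chi^{-1}(0)$ is the centralizer of $f$, which is the product of $\cZ(G)$ and a connected unipotent group. So each component contains some $z\in\Gamma$. The section $\Sigma_z$ meets $\chi^{-1}(0)$ only at $z$, and transversally. The same argument therefore identifies $\Sigma_z\times\ii\,\bR$ with the linking disk of that component. The proposition follows from full faithfulness.
\end{proof}

\section{The wrapping Hamiltonians and their Floer cochains}\label{sec:ham}

In Sections \ref{sec:ham}--\ref{sec:proofs}, $G$ is adjoint and nontrivial, and $A=HW^*(\Sigma,\Sigma)$.

\subsection{Floer cochains of sections}\label{ss:floer}
Let $\cH$ be the set of smooth functions on $\fc$ which, outside a compact set, are the sum of a constant and a positive function of weight one. For $H\in\cH$, the sections $L_{\pm H}$ are cylindrical and disjoint from $\partial\overline J$. Write $H\prec H'$ if $H'-H\in\cH$. Call $H$ \emph{nondegenerate} if its chords are finite in number and transverse. This is a generic condition. Perturbations are always taken within $\cH$, and are small uniformly with respect to dilation.

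We grade Lagrangians by means of the polarization $\ker d\chi$. This is the grading of \cite{Jin}, in which holomorphic Lagrangians, such as the fibers of $\chi$, have constant phase. Sections of $\chi$ are transverse to the polarization, so they are canonically graded. They carry the spin structure pulled back from $\fc\cong\bC^n$, and the background class is zero.

For nondegenerate $H$, put $CF(H)=CF^*(L_H,\Sigma)$. It has one generator for each chord, whose degree is the Morse index of $H-l_\lambda$. There are no negative degrees, so
\begin{equation}\label{eq:cocycles}
HF^0(H)\ \text{is the space of cocycles in}\ CF^0(H).
\end{equation}

We use the following standard properties of exact Floer theory, in the setting of \cite[\S3]{GPS1}. A function on $\fc$ does not vanish near $\partial\overline J$. However, each of our isotopies sweeps out a set contained in the forward orbit of a compact subset of $J$, and we cut the Hamiltonian off outside that set.

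\begin{itemize}
\item[(F1)] $A=\varinjlim HF(H)$, with respect to the order $\prec$. Indeed, a wrapping is cofinal if it moves at unit speed for all time, as measured by some contact form on the interior of the boundary at infinity. The wrapping $L_{tH}$ does so for the contact form defined by $H$.

\item[(F2)] The flow of $K$ identifies $CF(H)$ with $CF^*(L_{H+K},L_K)$, preserving actions. The product of $A$ is induced by the maps $HF(K)\otimes HF(H)\to HF(H+K)$ which count triangles with boundary on $L_{H+K}$, $L_K$ and $\Sigma$. The area of a triangle is the sum of the actions of its inputs, minus the action of its output.

\item[(F3)] The continuation map $HF(H)\to HF(H+K)$ is the product with a class $c_K\in HF^0(K)$ which represents $1\in A$. If $L_{tK}$ misses $\Sigma$ at infinity for $0<t\le1$, then $c_K$ is the unit of $HF(K)\cong H^*(\Sigma)$.

\item[(F4)] A change of almost complex structure acts on $CF(H)$ by the identity plus terms which strictly lower the action. A small perturbation of $H$ leaves the complex unchanged, for a suitable almost complex structure, and changes the actions by a small amount. These identifications commute with the maps to $A$.
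\end{itemize}

Since $\Sigma$ is contractible, all of this is graded by $\pi_1(G)$, and a chord with label $\lambda$ has $\pi_1$-degree $[\lambda]$. The \emph{action} of a class in $HF^0(H)$ is the largest action of a chord which occurs in it. By \eqref{eq:cocycles} and (F4), this is well defined.

\begin{lemma}\label{lem:monotone}
Let $H\prec H'$ be nondegenerate, with $H'-H>-\epsilon$ everywhere. Then the continuation map $HF^0(H)\to HF^0(H')$ raises actions by less than $\epsilon$.
\end{lemma}

\begin{proof}
Write $H'-H=K_1+\dots+K_m$, where each $K_j>-\epsilon/m$ is a small generic perturbation of $(H'-H)/m$. For large $m$, all chords of $K_j$ have label $0$. By \eqref{eq:action}, their actions are less than $\epsilon/m$. Now apply (F2) and (F3) $m$ times.
\end{proof}

\subsection{Choices of wrapping Hamiltonians}
A smooth $W$-invariant function on $\ft$ need not be smooth on $\fc$. We avoid this difficulty as follows. Call an invariant function \emph{flat at $s$} if, near $s$, it depends only on the orthogonal projection to $\ft^{W_s}$. A smooth function with this property is smooth on $\fc$ near $[s]$. By Lemma \ref{lem:chords}, $[s]$ is then a chord exactly when the differential of the function at $s$, computed on $\ft$, is some $l_\lambda$.

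A \emph{flat gauge} is a convex $W$-invariant function $h$ on $\ft$, homogeneous of degree one, which is positive, smooth and flat away from $0$. We put $h^*(\lambda)=\max\{l_\lambda(s):h(s)\le1\}$.

For a regular dominant $\nu\in\ft_\bR$, let $S_\nu$ be the finite set of linear forms
\[
(x,y)\mapsto\frac{\lng w\varpi_j,x\rng}{\lng\varpi_j,\nu\rng},\qquad(x,y)\mapsto\frac{\lng w\varpi_j,y\rng}{\lng\varpi_j,\nu\rng}\qquad(w\in W,\ 1\le j\le n).
\]
Let $\|s\|_\nu$ be their maximum at $s$, and let $h_{\nu,\eta}(s)$ be their regularized maximum $M_\eta$. Thus $\|\cdot\|_\nu\le h_{\nu,\eta}\le(1+\eta)\|\cdot\|_\nu$. A dominant $\lambda$ is a nonnegative combination of the $\varpi_j$, so
\begin{equation}\label{eq:dual}
\max\{l_\lambda(s):\|s\|_\nu\le1\}=l_\lambda(0,\nu)=\lng\lambda,\nu\rng .
\end{equation}

\begin{lemma}\label{lem:gauge}
For small $\eta$, the function $h_{\nu,\eta}$ is a flat gauge.
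\end{lemma}

\begin{proof}
Only flatness needs proof. We claim that a form in $S_\nu$ which attains the maximum at $s\ne0$ is $W_s$-invariant. By symmetry, assume that the form is $\lng\varpi_j,y\rng/\lng\varpi_j,\nu\rng$ and that its value is $1$. Acting by the stabilizer of $\varpi_j$, we may also assume $\lng\alpha_k,y\rng\ge0$ for $k\neq j$. Applying \eqref{eq:roots} to $z=\nu-y$ gives $\lng\alpha_j,y\rng\ge\lng\alpha_j,\nu\rng>0$. So $y$ is dominant, and its stabilizer is generated by simple reflections which fix $\varpi_j$. This proves the claim.

By compactness, there is $\delta>0$ such that, on the fixed space of any reflection, the forms not invariant under that reflection are at most $(1-\delta)\|\cdot\|_\nu$. For small $\eta$, these forms do not affect $M_\eta$ near that space, away from $0$.
\end{proof}

\begin{prop}\label{prop:models}
Let $h$ be a flat gauge, and let $r>0$ lie outside $h^*(\Lambda)$.
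\begin{itemize}
\item[(a)] There is a nondegenerate $H\in\cH$, equal to $rh$ plus a constant at infinity, whose chords all have degree $0$ and are labeled by distinct dominant coweights $\lambda$ with $h^*(\lambda)<r$.
\item[(b)] Suppose that $l_\mu=ch$ near a point $s_1\neq0$, where $\mu\in\Lambda$ is dominant and $0\le c<r$. Then we can arrange that $[s_1]$ is a chord, with label $\mu$ at $s_1$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $\theta$ be a smooth convex function on $[0,\infty)$ which is constant near $0$ and has slope $r$ near infinity. Then $H_0=\theta\circ h$ is smooth, convex and everywhere flat. Its chords are the images in $\fc$ of the sets
\[
C_\lambda=\{s\in\ft:dH_0(s)=l_\lambda\},\qquad\lambda\text{ dominant}.
\]
By convexity, $C_\lambda$ is the minimum set of $P_\lambda=H_0-l_\lambda$, and is convex. If $s\in C_\lambda$, then $h^*(\lambda)=\theta'(h(s))\le r$, so $h^*(\lambda)<r$. Thus only finitely many $C_\lambda$ are nonempty, and they are compact.

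Since $wC_\lambda=C_{w\lambda}$, these sets have disjoint images in $\fc$. For the same reason, each has a $W_\lambda$-invariant neighborhood $U$ such that $U/W_\lambda$ embeds openly in $\fc$. Here $W_\lambda$ is the stabilizer of $\lambda$. We perturb $H_0$ in each $U/W_\lambda$ separately.

By averaging, find a point $s_0\in C_\lambda$ fixed by $W_\lambda$. Let $z_1,\dots,z_n$ be coordinates on $\ft/W_\lambda$ which are homogeneous in $s-s_0$, and let $E$ be the vector field induced by the dilations about $s_0$. Convexity gives $EP_\lambda\ge0$, with strict inequality outside $C_\lambda$. Let $\phi$ be a function with compact support in $U/W_\lambda$ which equals $\sum|z_j|^2$ near $C_\lambda/W_\lambda$. For small $\epsilon>0$, we have $E(P_\lambda+\epsilon\phi)>0$ on $U/W_\lambda$ except at $[s_0]$. At $[s_0]$, the Hessian of $P_\lambda$ is positive semidefinite and that of $\phi$ is positive definite. So $P_\lambda+\epsilon\phi$ has exactly one critical point, a nondegenerate minimum. For small $\epsilon$ no chords with other labels appear. Adding all the terms $\epsilon\phi$ to $H_0$ gives $H$.

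(b) Choose $\theta$ to have slope $c$ near $h(s_1)$. Then $s_1$ is an interior point of $C_\mu$, and so is its average $s_0$ under $W_\mu$. The interior of $C_\mu$ has connected open image in $\fc$. Choose a diffeomorphism $\psi$ with compact support in this image, taking $[s_1]$ to $[s_0]$, and use $\phi\circ\psi$ in place of $\phi$. Since $P_\mu$ is constant on $C_\mu$, we have $P_\mu+\epsilon\,\phi\circ\psi=(P_\mu+\epsilon\phi)\circ\psi$. So the unique critical point is now $[s_1]$.
\end{proof}

We call the functions $H$ given by this proposition \emph{models}. For a model the Floer differential vanishes, and $HF(H)=CF^0(H)$.

\section{Homological mirror symmetry for adjoint groups}\label{sec:adjoint}

\subsection{The three main propositions}
Fix a regular dominant $\nu$ such that $\ell(\lambda)=\lng\lambda,\nu\rng$ is injective on $\Lambda$. Let $\Lambda^+$ be the set of dominant coweights. The \emph{slope} of $H\in\cH$ is the upper limit of $H/\|\cdot\|_\nu$ at infinity. For $r>0$, let $A_r\subset A$ be the span of the images of $HF(H)$, over all nondegenerate $H$ of slope less than $r$. By (F1)--(F3),
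\[
A=\bigcup_rA_r,\qquad1\in A_r,\qquad A_rA_{r'}\subset A_{r+r'} .
\]

\begin{prop}\label{prop:size}
The algebra $A$ is concentrated in degree zero, and
\[
\dim A_r\le\#\{\lambda\in\Lambda^+:\ell(\lambda)<r\}.
\]
\end{prop}

\begin{prop}\label{prop:monomials}
There are elements $u_1,\dots,u_n\in A$ such that $u_j$ has $\pi_1$-degree $[\varpi_j]$ and lies in $A_r$ for all $r>\ell(\varpi_j)$, and such that the monomials
\[
u^\lambda=u_1^{a_1}\cdots u_n^{a_n},\qquad\lambda=\sum a_j\varpi_j\in\Lambda^+,
\]
are linearly independent.
\end{prop}

\begin{prop}\label{prop:commutative}
The algebra $A$ is commutative.
\end{prop}

\subsection{Deduction of the theorem}

\begin{thm}\label{thm:algebra}
There is an isomorphism of $\pi_1(G)$-graded algebras $A\cong\bC[\Lambda]^W$.
\end{thm}

\begin{proof}
The monomials $u^\lambda$ with $\ell(\lambda)<r$ lie in $A_r$ and are independent. By Proposition \ref{prop:size} they form a basis of $A_r$. So the $u^\lambda$ form a basis of $A$, and Proposition \ref{prop:commutative} gives $A=\bC[u_1,\dots,u_n]$. On the other hand, $\bC[\Lambda]^W$ is the polynomial ring on the orbit sums of the $e^{\varpi_j}$ \cite[VI, \S3.4]{Bou}. The $j$-th orbit sum is homogeneous of degree $[\varpi_j]$, and we send $u_j$ to it.
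\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adjoint}]
By Proposition \ref{prop:generation}, $\Sigma$ generates $\cW(J_G)$. Its endomorphism algebra has cohomology only in degree zero, so it is formal. Thus $\cW(J_G)$ is the category of finite complexes of finitely generated free modules over the polynomial ring $\bC[\Lambda]^W=\mathcal O(T^\vee\git W)$. By Hilbert's syzygy theorem, this is $\Coh(T^\vee\git W)$.
\end{proof}

\section{Proofs of the three propositions}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:size}}
Take finitely many Hamiltonians of slope less than $r$. Choose $r'<r$ larger than their slopes, and choose $\eta$ small with $(1+\eta)r'<r$. We may assume $r'\notin h^*(\Lambda)$, where $h=h_{\nu,\eta}$. The model $H$ for $(h,r')$ dominates the given Hamiltonians in the order $\prec$. Its chords have degree zero, and by \eqref{eq:dual} their labels satisfy
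\[
\ell(\lambda)\le(1+\eta)h^*(\lambda)<r .
\]
So every finite subset of $A_r$ lies in the image of a space in degree zero, whose dimension is at most the stated number. \qed

\subsection{Proof of Proposition \ref{prop:monomials}}
Put $s_p=(0,\nu)\in\ft$ and $p=[s_p]\in\fc$. Labels of chords at $p$ are taken with respect to $s_p$.

\begin{definition}
A class in $HF^0(H)$ is \emph{led by} $\lambda$ if $H(p)=0$, the point $p$ is a chord $x_p$ with label $\lambda$, and the class is a nonzero multiple of $x_p$ plus a combination of chords of strictly smaller action.
\end{definition}

By \eqref{eq:action}, such a class has action $\ell(\lambda)$. By (F4), the condition does not depend on the almost complex structure, and it survives small perturbations of $H$ supported away from $p$.

\begin{lemma}\label{lem:product}
Let $u\in HF^0(H)$ and $v\in HF^0(K)$ be led by $\lambda$ and $\mu$. After an arbitrarily small perturbation of $K$ away from $p$, the product $vu\in HF^0(H+K)$ is led by $\lambda+\mu$.
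\end{lemma}

\begin{proof}
Both $H-l_\lambda$ and $K-l_\mu$ have a nondegenerate minimum at $p$, and hence so does their sum. Thus $p$ is a chord of $H+K$ of degree zero, with label $\lambda+\mu$ and action $\ell(\lambda)+\ell(\mu)$. Perturb $K$ away from $p$ so that $H+K$ is nondegenerate, and so that $L_{H+K}$, $L_K$ and $\Sigma$ have no common point except the one over $p$.

By (F2), a triangle which contributes to $vu$, and whose output has action at least $\ell(\lambda)+\ell(\mu)$, has the two leading chords as inputs and has area zero. So it is the constant triangle over $p$. This triangle has index zero, since its three corners have degree zero. An element of the kernel of its linearized operator is a holomorphic map to a symplectic vector space, with linear Lagrangian boundary conditions and decaying at the punctures. It has area zero by Stokes' theorem, so it vanishes. Hence the triangle is regular, and contributes $\pm1$.
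\end{proof}

\begin{lemma}\label{lem:unit}
There is $K\in\cH$, positive away from $p$, such that $c_K$ is led by $0$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:models}(b) with $s_1=s_p$, $\mu=0$, $c=0$ and $r<\min_{\lambda\neq0}h^*(\lambda)$. Subtract a constant so that $K(p)=0$. The only chord of $K$ is $p$. So $p$ is the only critical point of $K$, and is its strict global minimum. By (F3), $c_K$ is a nonzero multiple of $x_p$.
\end{proof}

\begin{lemma}\label{lem:independent}
Classes led by distinct coweights have linearly independent images in $A$.
\end{lemma}

\begin{proof}
Suppose not. Since $\ell$ is injective, there are classes $v_i\in HF^0(H_i)$ led by $\lambda_i$, for $0\le i\le k$, and a number $\epsilon>0$, such that
\[
v_0=\sum_{i\ge1}a_iv_i\ \text{ in }A,\qquad\ell(\lambda_i)+\epsilon<\ell(\lambda_0)\ \text{ for }i\ge1 .
\]
Take $K$ from Lemma \ref{lem:unit}. All the $H_i$ vanish at $p$, while $K$ is positive elsewhere and has positive weight one part at infinity. So for large $m$, every sufficiently small perturbation $H$ of $H_0+mK$ satisfies $H\succ H_i$ and $H-H_i>-\epsilon$ for all $i$. By (F1), we may also assume that the relation already holds in $HF^0(H)$.

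The image of $v_0$ in $HF^0(H)$ is its product with $m$ continuation elements, each led by $0$. We choose $H$ by applying Lemma \ref{lem:product} $m$ times. Then this image is led by $\lambda_0$, and so has action $\ell(\lambda_0)$. By Lemma \ref{lem:monotone}, the images of the other $v_i$ have action less than $\ell(\lambda_i)+\epsilon<\ell(\lambda_0)$. This is a contradiction.
\end{proof}

It remains to construct $u_j$. The spaces $A_r$ are finite dimensional and increase with $r$, so
\[
\bigcap_{r>\ell(\varpi_j)}A_r=A_{r_j}\quad\text{for some }r_j>\ell(\varpi_j).
\]
Put $\nu'=\nu-\delta\alpha_j$, with $\delta>0$ so small that $\nu'$ is regular dominant, and put $c=\lng\varpi_j,\nu'\rng=\ell(\varpi_j)-\delta$. Passing from $\nu$ to $\nu'$ changes only the denominators with index $j$ in $S_\nu$, and it decreases them. So $l_{\varpi_j}/c$ is the only form in $S_{\nu'}$ which attains the maximum at $s_p$. For small $\eta$, the flat gauge $h=h_{\nu',\eta}$ therefore satisfies
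\[
l_{\varpi_j}=ch\ \text{ near }s_p,\qquad ch\le(1+\eta)\,\ell(\varpi_j)\,\|\cdot\|_\nu .
\]
Take $\eta$ small and $r$ slightly larger than $c$. Proposition \ref{prop:models}(b) gives a model $H$ of slope less than $r_j$, for which $p$ is a chord with label $\varpi_j$. Normalize it so that $H(p)=0$. The generator $x_p$ is a cocycle, and its class is led by $\varpi_j$. Let $u_j\in A_{r_j}$ be its image, which has $\pi_1$-degree $[\varpi_j]$.

By Lemmas \ref{lem:product} and \ref{lem:unit}, each monomial $u^\lambda$ is the image of a class led by $\lambda$. Lemma \ref{lem:independent} completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:commutative}}
Reversing the symplectic form replaces the wrapped category by its opposite \cite[\S1.2]{GPS2}. Concretely, $\sigma$ takes a holomorphic polygon $w(z)$ to the polygon $\sigma(w(\bar z))$, which is holomorphic for the conjugated almost complex structure. It preserves the polarization and covers the identity of $\fc$, so it respects the brane structures of the sections. This gives maps
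\[
\sigma_*:HF^*(L_H,L_{H'})\longrightarrow HF^*(L_{-H'},L_{-H})
\]
which reverse products and preserve continuation elements. They induce an anti-automorphism $\sigma_*$ of $A$. We show that it is the identity.

Let $H$ be a model, and put $L^\pm=L_{\pm H/2}$. The flow of $-H/2$ identifies $CF(H)$ with $CF^*(L^+,L^-)$, so this complex lies in degree zero and equals its cohomology. The involution $\sigma$ exchanges $L^+$ and $L^-$. It also exchanges the two isotopies from $\Sigma$ to $L^\pm$ that define the map $HF^0(L^+,L^-)\to A$. So $\sigma_*$ acts on $HF^0(L^+,L^-)$, compatibly with this map.

Since $L^\pm$ are sections, $\sigma$ fixes every point $x\in L^+\cap L^-$. It therefore multiplies the corresponding generator by a sign $\epsilon(x)$, which is its action on the orientation line of $x$. This sign is determined by $d\sigma_x$ and the two linear Lagrangian branes at $x$, and it is locally constant in families of such linear data; see \cite[\S11]{Sei} for orientation lines.

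Let $a=\chi(x)$. The eigenspaces of $d\sigma_x$ split $T_xJ$ as $T_a\fc\oplus T_a^*\fc$, where $d\sigma_x=(1,-1)$ and the second summand is the polarization. By Lemma \ref{lem:chords}, the spaces $T_xL^\pm$ are the graphs of plus and minus half the Hessian of $H-l_\lambda$, which is positive definite. Their gradings are given by the polarization, and their spin structures come from $\fc$. Hence the linear data depend only on a point of $\fc$ and a positive definite form on its tangent space. These pairs form a connected space. So $\epsilon(x)=\epsilon$ is the same for all $x$ and all $H$.

The operation just described changes the almost complex structure. Changing it back and using (F4), we find that
\[
\sigma_*=\epsilon(1+\mathsf n)\quad\text{on }HF^0(L^+,L^-),
\]
where $\mathsf n$ strictly lowers the action and so is nilpotent. Applying the operation twice restores the almost complex structure and multiplies each generator by $\epsilon^2=1$. So $\sigma_*$ is an involution on cohomology. Then $\mathsf n(2+\mathsf n)=0$, and $2+\mathsf n$ is invertible, so $\mathsf n=0$.

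The models are cofinal, so $\sigma_*$ is multiplication by $\epsilon$ on all of $A$. It fixes the unit, which is nonzero by Proposition \ref{prop:monomials}. Thus $\epsilon=1$. The identity of $A$ is an anti-automorphism, that is, $A$ is commutative. \qed

\section{Homological mirror symmetry for reductive groups}\label{sec:reductive}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We use the cover \eqref{eq:cover}. A cotangent fiber in $T^*\overline D$ has wrapped Floer algebra $\bC[X_*(D)]$, in degree zero. By the K\"unneth theorem and Theorem \ref{thm:algebra}, the unit section of $J_{G_\flat}$ has wrapped Floer algebra
\[
B\cong\bC[X_*(T_\ad)]^W\otimes\bC[X_*(D)]=\mathcal O(T_\flat^\vee\git W).
\]
(If $G$ is a torus, the first factor is $\bC$.) This isomorphism respects the gradings by $\pi_1(G_\flat)$, and hence the gradings by the quotient
\[
\pi_1(G_\flat)/\pi_1(G)=X_*(T_\flat)/X_*(T)=\Gamma .
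\]
On the right side, the $\Gamma$-grading is the decomposition under the translation action of $\Gamma^*$.

The lifts of the unit section to $J_G$ are the $\Sigma_z$, $z\in\Gamma$. Holomorphic disks lift uniquely once a corner has been lifted, and a wrapping which satisfies the cofinality criterion in (F1) lifts to wrappings which satisfy it. A chord of degree $\gamma\in\Gamma$ lifts to a chord from $\Sigma_z$ to $\Sigma_{\gamma z}$. Therefore
\[
HW^*(\Sigma_z,\Sigma_{z'})=B_{z'z^{-1}},
\]
with composition given by the product of $B$. These groups lie in degree zero, so the full subcategory on the $\Sigma_z$ is formal. It is thus equivalent to the category of the rank one free $\Gamma$-graded modules $B(z)$. By Proposition \ref{prop:generation}, $\cW(J_G)$ is the category of finite complexes of finite sums of the $B(z)$.

Finitely generated $\Gamma$-graded $B$-modules are the same as $\Gamma^*$-equivariant coherent sheaves on $T_\flat^\vee\git W$, and each has a finite resolution by such sums. To see the latter, write $B$ as the localization of a polynomial ring on $\Gamma$-homogeneous generators at a monomial. Present the module by a matrix over that polynomial ring, and homogenize the matrix using one more variable, of trivial $\Gamma$-degree. Its cokernel has a finite free $\bZ\times\Gamma$-graded resolution, by the syzygy theorem. Setting the new variable to $1$ and localizing are exact operations on graded modules, and they give the required resolution. Hence
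\[
\cW(J_G)\simeq\Coh(T_\flat^\vee\git W)^{\Gamma^*},\qquad\Sigma_z\longmapsto B(z).
\]

Finally, suppose that $\cZ(G)$ is connected. Then $\cZ(G)\to D$ is an isogeny of tori with kernel $\Gamma$, so $\Gamma^*$ acts freely on $D^\vee$. It therefore acts freely on $T_\flat^\vee\git W=(T_\ad^\vee\git W)\times D^\vee$, with quotient $T^\vee\git W$. The equivariant category is then $\Coh(T^\vee\git W)$.
\end{proof}

\end{document}
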